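\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\eq}{{\rm eq}}
\newcommand{\tth}{{\rm th}}

\begin{document}

\begin{center}
{\Large\bf A lower bound on the wino abundance and detection rates\\[4pt]
in AMSB with moduli, gravitino and axino decays}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
In anomaly-mediated SUSY breaking (AMSB), gamma-ray data disfavor winos as all
of the cold dark matter (CDM). Detection rates then depend on the wino fraction
$\xi$, which late decays can raise or dilute. We prove a lower bound on $\xi$ for
any number of decaying species, with arbitrary abundances and decay histories.
If species $i$ deposits at most an energy $\Lambda_i$ per wino produced, and has
decayed by a temperature $T_i\le m/3500$, where $m$ is the wino mass, then the
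final yield obeys
$1/Y_\infty\le 1/Y_\tth+\frac43\max_i\Lambda_i/T_i$.
Here $Y_\tth$ is the standard thermal yield, and neither coefficient can be lowered.
We apply the bound to 1.~moduli and saxions, 2.~gravitinos and 3.~heavy axinos.
For masses near $m_{3/2}$ and decays completed by $T=1$~MeV, any combination of
these leaves at least $98.9\%$ of the thermal abundance when that abundance does
not exceed the measured one (about $94\%$ if a scalar decays only to hypercharge
bosons). Rates computed with the thermal fraction are therefore floors to this
accuracy. The published Fermi-LAT exclusion, derived for standard cosmology,
then implies $m\lesssim1.85$~TeV and $m_{3/2}\lesssim650$~TeV throughout these
non-thermal scenarios.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Anomaly mediation~\cite{amsb} makes the gaugino masses proportional to the gauge
beta functions, so the lightest neutralino is usually a wino. Winos annihilate
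efficiently, and their thermal abundance reaches the measured CDM density only
at a mass near $2.85$~TeV~\cite{therm}. AMSB models also contain long-lived
particles with masses near the gravitino mass $m_{3/2}$, whose decays can change
this abundance.

Baer, Derm\'\i\v sek, Rajagopalan and Summy~\cite{bdrs} studied four possibilities
in the minimal, hypercharged and gaugino AMSB models: wino production by
1.~moduli, 2.~gravitinos or 3.~heavy axinos, and 4.~an axino as the lightest
superparticle. Their central result was that wino direct detection rates are
bounded from below. They obtained it from a scan of the scattering cross section,
taking winos to be all of the CDM. For mixed axion/wino CDM they found no
comparable statement, since the mixture is model dependent and the entropy
released in decays may dilute the winos.

The subdominant case has since become the relevant one. Gamma-ray searches
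strongly constrain winos that make up all of the CDM~\cite{gamma}. Safdi and
Xu~\cite{sx} exclude the thermal wino, and also exclude winos with their thermal
fraction down to a mass of $1.85$~TeV. They point out that a modified
cosmological history could evade these conclusions. With
$\xi=\Omega_{\rm wino}/\Omega_{\rm CDM}$, scattering rates scale as $\xi$ and
annihilation rates as $\xi^2$. A lower bound on either rate thus requires a lower
bound on $\xi$.

Much is known about particular histories. Moroi and Randall~\cite{mr} and Gelmini
and Gondolo~\cite{gg} estimated the abundance left by one decaying scalar. The
latter showed that it can be far below the thermal value if the scalar produces
few neutralinos. Re-annihilation after a sudden decay was treated in
Ref.~\cite{ckls}. Numerical solutions for winos were given in Ref.~\cite{mnt} and,
with axinos, saxions and gravitinos together, in Ref.~\cite{bbls}, where the decays
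typically leave the abundance unchanged or raise it. Faster expansion alone is
known to raise it~\cite{kt}. Banik and Drees~\cite{bd} showed that higher-order
decays keep a heavy modulus from having a very small branching fraction to
sparticles, which obstructs the dilution of overabundant neutralinos; see also
Ref.~\cite{langhoff}. These works use a specified set of fields, and either
regime-by-regime approximations or numerical scans.

In this paper we replace the choice of a history by an inequality that holds for
all of them. Our results are the following.
\begin{enumerate}
\item A lower bound on the final yield, Eq.~(\ref{eq:main}). It allows any number
of sources, repeated periods of matter or vacuum domination, non-monotonic
temperature and arbitrary re-annihilation. It does not require that winos were
ever in equilibrium. Both of its coefficients are optimal.
\item For AMSB relics with masses near $m_{3/2}$, the bound lies within about
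$1\%$ of the thermal abundance, Eq.~(\ref{eq:floor}).
\item Floors on detection rates in cases 1--3 without the assumption $\xi=1$, and
an upper limit on the AMSB mass scale that late decays of these relics cannot remove.
\end{enumerate}
To our knowledge the inequality is new. The method of subsolutions used to prove
it is classical~\cite{walter}. The three-body rates, scattering cross sections and
gamma-ray limits are taken from the literature.

Sec.~\ref{sec:models} fixes the spectrum and establishes a property of thermal
freeze-out. Sec.~\ref{sec:bound} states and proves the bound, and
Sec.~\ref{sec:dm} evaluates it for each dark matter scenario. Detection rates are
treated in Sec.~\ref{sec:det}, and Sec.~\ref{sec:concl} concludes.

\section{Overview of wino CDM in AMSB models}
\label{sec:models}

\subsection{Spectrum}

We assume $R$-parity conservation and write $m$ for the mass of the neutral wino.
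In the three models of Ref.~\cite{bdrs}, the wino and gluino masses have the AMSB
form, with $m_{3/2}\approx(300\text{--}350)\,m$ and $m_{\tilde g}\lesssim8m$
\cite{bdrs,enoz}. The charged wino is heavier than the neutral one by
$\Delta\approx165$~MeV. Where higgsinos enter, we assume $|\mu|\le10m$. Heavier
MSSM sparticles cascade promptly to winos, and $n$ denotes the total wino number
density.

\subsection{Thermally produced wino CDM}

We treat the plasma as a single fluid with temperature $T$, entropy density $s$,
energy density $\rho$ and pressure $w\rho$. Thus $d\rho=T\,ds$ and $Ts=(1+w)\rho$.
Let $\sigma(T)$ be the effective $\langle\sigma v\rangle$, including
co-annihilation~\cite{gs} and Sommerfeld enhancement. With $M_P$ the reduced
Planck mass, define
\begin{equation}
x=\frac mT,\qquad H_0=\frac{\sqrt{\rho/3}}{M_P},\qquad
\lambda=\frac{\sigma s}{3H_0},\qquad Y_\eq=\frac{n_\eq}{s}.
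\end{equation}
The standard yield $Y_0(T)$ solves
\begin{equation}
\frac{dY_0}{d\ln s}=\lambda\,(Y_0^2-Y_\eq^2),\qquad x\ge10,
\label{eq:std}
\end{equation}
starting in equilibrium at $x=10$, well before freeze-out. We extend $Y_0$ as a
constant to $x<10$. Its limit as $T\to0$ is the thermal yield $Y_\tth$.

We use only the following properties, where $c_s^2=d\ln T/d\ln s$ and
$\nu_\eq=d\ln Y_\eq/d\ln s$.
\begin{itemize}
\item[(A1)] $0\le w\le1/3$ and $0<c_s^2\le1/3$.
\item[(A2)] $T^{5/2}\sigma(T)$ is a non-decreasing function of $T$ for $x\ge10$.
\item[(A3)] $0\le\nu_\eq\le x/3$ for $x\ge10$; \ $Y_\eq\ge Y_0$ for $x\le10$; \ and
$Y_\eq\le Y_\tth/3$ for $x\ge50$.
\end{itemize}
Property (A1) is that of the ordinary plasma. Property (A2) follows from thermal
averaging. For non-relativistic winos with temperature-independent cross sections,
\begin{equation}
\sigma(T)=\frac{1}{g^2\,T^{3/2}}\int_0^\infty dE\,F(E)\,e^{-E/T},\qquad
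g=2+4e^{-\Delta/T},
\end{equation}
with $F\ge0$, whatever resonances or thresholds $F$ contains. The integral
increases with $T$. With $y=\Delta/T$ we have $d\ln g/d\ln T=2y/(e^y+2)\le1/2$,
because $e^y\ge4y-2$. Hence $d\ln\sigma/d\ln T\ge-5/2$.

For (A3), note that $\nu_\eq=c_s^2\langle E\rangle/T-1$, with mean energy
$m\le\langle E\rangle\le m+3T$ and $c_s^2>0.1$ in the Standard Model plasma. For
$x<10$ the equilibrium yield exceeds its value at $x=10$. Finally, $Y_\eq<10^{-19}$
for $x\ge50$, whereas $Y_\tth>10^{-15}$ for $m\gtrsim100$~GeV.

The proof in Sec.~\ref{sec:bound} needs one fact about $Y_0$: it cannot vary too quickly.

\begin{lemma}
Let $\nu=d\ln Y_0/d\ln s$. Then $0\le\nu\le x/3$ for all $x$, and $\nu\le1$ for
$x\ge100$.
\end{lemma}

\begin{proof}
For $x<10$ we have $\nu=0$. For $x\ge10$, put $\tau=-\ln s$ and $r=Y_\eq/Y_0$.
Since $Y_\eq$ decreases with $\tau$, and $dY_0/d\tau=0$ wherever $Y_0=Y_\eq$, we have
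$r\le1$. Therefore $\nu=\lambda Y_0(1-r^2)\ge0$. By (A1) and (A2),
\begin{equation}
\frac{d\ln\lambda}{d\tau}=-c_s^2\frac{d\ln\sigma}{d\ln T}-1+\frac{1+w}{2}
\le\frac56-1+\frac23=\frac12 .
\label{eq:lam}
\end{equation}
Differentiating $\nu$ gives
\begin{equation}
\frac{d\nu}{d\tau}=\nu\left(\frac{d\ln\lambda}{d\tau}-\nu\right)
+2\lambda Y_0r^2(\nu_\eq-\nu).
\end{equation}
This is negative whenever $\nu>x/3$, since $x/3\ge\max(1/2,\nu_\eq)$. As $\nu=0$ at
$x=10$ and $x$ increases with $\tau$, it follows that $\nu\le x/3$.

For $x\ge50$, (A3) and $Y_0\ge Y_\tth$ give $r\le1/3$, so
$d(1/Y_0)/d\tau=\lambda(1-r^2)\ge8\lambda/9$. By Eq.~(\ref{eq:lam}),
$\lambda(\tau')\ge\lambda(\tau)e^{-(\tau-\tau')/2}$ for $\tau'\le\tau$. If $x\ge100$,
then by (A1) the interval in $\tau$ since $x=50$ has length at least $3\ln2$.
Integrating over it,
\begin{equation}
\frac1{Y_0}\ge\frac{16}{9}\left(1-2^{-3/2}\right)\lambda>\lambda .
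\end{equation}
Hence $\nu\le\lambda Y_0<1$.
\end{proof}

\section{A lower bound on the wino abundance}
\label{sec:bound}

\subsection{General cosmological histories}

Let finitely many sources heat the plasma, with arbitrary powers per unit volume
$Q_i(t)\ge0$. Suppose that source $i$ produces at least one wino for each amount
$\Lambda_i$ of energy it deposits. Then
\begin{align}
\dot s+3Hs&=\sum_i Q_i/T, \label{eq:s}\\
\dot n+3Hn&\ge-\sigma(T)\,(n^2-n_\eq^2)+\sum_iQ_i/\Lambda_i, \label{eq:n}\\
H&\ge H_0(T). \label{eq:H}
\end{align}
The last line says that all other energy densities are non-negative. For a
particle of mass $M_i$ that decays at rest and yields on average $b_i$ winos per
visible decay, we may take $\Lambda_i=M_i/b_i$. Decays to axions or other dark
radiation enter only through $H$.

Eqs.~(\ref{eq:s}) and (\ref{eq:n}) contain the usual approximations of a relic
density calculation. We neglect heating by wino annihilation, and we assume that
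winos annihilate no faster than a kinetically thermalized population. The
thermalization of winos from decays is studied in Ref.~\cite{kin}.

Exponential decays never end exactly, so we keep track of their tails. Let $t_0$ be
the initial time. For each source choose a time $t_i\ge t_0$ after which $T$ stays
below $m/100$, and put $T_i=T(t_i)$. We call source $i$ \emph{active} for $t<t_i$
and \emph{retired} afterwards. Define
\begin{equation}
q_i=\frac{Q_i}{Ts},\qquad
D(t)=\exp\sum_i\int_{t_i}^{\max(t,t_i)}q_i\,dt',\qquad T_\star=\frac{m}{3500}.
\end{equation}
The final value $D_\infty\ge1$ is the factor by which the retired sources increase
the comoving entropy. It equals one if each source has finished by $t_i$. The
entropy produced by active sources is unrestricted.

\subsection{Statement of the bound}

\begin{theorem}
Assume (A1)--(A3) and Eqs.~(\ref{eq:s})--(\ref{eq:H}). Suppose that at $t_0$ either
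the winos are in equilibrium with $T\ge m/10$, or there is no plasma yet ($s=0$).
Then the final yield $Y_\infty=\lim n/s$ satisfies
\begin{equation}
\boxed{\ \frac1{Y_\infty}\le D_\infty^2\left[\frac1{Y_\tth}
+\frac43\max_i\frac{\Lambda_i}{\min(T_i,T_\star)}\right].\ }
\label{eq:main}
\end{equation}
\end{theorem}

In the second initial condition, the inflaton counts as one of the sources.

The measured density $\Omega_{\rm CDM}h^2=0.120$ corresponds to $mY=0.437$~eV. In
terms of $\xi$ and its thermal value $\xi_\tth$, Eq.~(\ref{eq:main}) gives
\begin{equation}
\xi\ge\frac{1}{D_\infty^2}\,\frac{\xi_\tth}{1+\delta\,\xi_\tth},\qquad
\delta=5.9\times10^{-7}\,\max_i\frac{\Lambda_i}{m}\,
\frac{1\ {\rm MeV}}{\min(T_i,T_\star)} .
\label{eq:xi}
\end{equation}

\subsection{Proof}

We construct a density $N(t)$ that obeys Eq.~(\ref{eq:n}) with the inequality
reversed, and show that $n$ cannot fall below it.

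\paragraph{The comparison function.}
Let $\kappa(T)$ be the value of $s/\rho$ at the temperature $\min(T,T_\star)$. By (A1),
\begin{equation}
\frac1{\min(T,T_\star)}\le\kappa(T)\le\frac{4}{3\min(T,T_\star)} .
\label{eq:kappa}
\end{equation}
Also $d\ln\kappa/d\ln s$ equals $-w$ for $T<T_\star$ and zero for $T>T_\star$. Define
\begin{equation}
C(t)=\max_i\Lambda_i\,\kappa\big(T(\min(t,t_i))\big),\qquad Z=\frac1{Y_0(T)},
\qquad Y_b=\frac1{Z+C}.
\end{equation}
The contribution of a source to $C$ is thus frozen when the source retires. A
maximum of finitely many absolutely continuous functions has, almost everywhere,
the derivative of a maximizing one. Hence $\dot C=-\gamma C\,\dot s/s$, where
$0\le\gamma\le w$, and we may take $\gamma=0$ for $T\ge T_\star$. Together with
$\dot Z=-\nu Z\,\dot s/s$, this gives
\begin{equation}
\frac{\dot Y_b}{Y_b}=\zeta\,\frac{\dot s}{s},\qquad
\zeta=\frac{\nu Z+\gamma C}{Z+C}\ge0 .
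\end{equation}
By Eq.~(\ref{eq:s}), the density $P=sY_b$ then obeys
\begin{equation}
\dot P+3HP=-3H\zeta P+(1+\zeta)P\sum_iq_i .
\label{eq:P}
\end{equation}
No sign of $\dot T$ has been assumed. We bound the terms on the right in turn.

\paragraph{Expansion and annihilation.}
At every temperature,
\begin{equation}
3H_0\,\nu Y_0\ge\sigma s\,(Y_0^2-Y_\eq^2).
\end{equation}
For $x\ge10$ this is Eq.~(\ref{eq:std}). For $x<10$ the left side vanishes, and the
right side is non-positive by (A3). Using $H\ge H_0$, $\nu\ge0$ and $ZY_b\le1$, we find
\begin{equation}
3H\zeta P\ \ge\ 3H_0\,s\,\nu Y_0\,(ZY_b)^2
\ \ge\ \sigma\left[P^2-(ZY_b)^2n_\eq^2\right]\ \ge\ \sigma(P^2-n_\eq^2).
\label{eq:ann}
\end{equation}

\paragraph{Active sources.}
If source $i$ is active, then $C\ge\Lambda_i\kappa(T)$. We claim that
\begin{equation}
(1+\zeta)Y_b=\frac{(1+\nu)Z+(1+\gamma)C}{(Z+C)^2}\le\frac{T}{\Lambda_i}.
\label{eq:key}
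\end{equation}
Suppose first that $T\le m/100$. The Lemma gives $\nu\le1$, so
\begin{equation}
(1+\zeta)Y_b\le(1+\gamma)\frac{2Z+C}{(Z+C)^2}\le\frac{1+\gamma}{C}
\le\frac{1+\gamma}{\Lambda_i\,\kappa(T)} .
\end{equation}
For $T<T_\star$ we have $(1+\gamma)/\kappa\le(1+w)\rho/s=T$. For $T\ge T_\star$ we have
$\gamma=0$ and $1/\kappa\le T_\star\le T$. In both cases Eq.~(\ref{eq:key}) follows.

Now suppose that $T>m/100$. Then $\gamma=0$, and the Lemma gives $\zeta\le\nu\le100/3$.
Since $Y_b\le1/C\le T_\star/\Lambda_i$,
\begin{equation}
(1+\zeta)Y_b\le\frac{103}{3}\,\frac{m}{3500\,\Lambda_i}<\frac{m}{100\,\Lambda_i}
<\frac{T}{\Lambda_i}.
\end{equation}
This proves Eq.~(\ref{eq:key}). Multiplying it by $sq_i=Q_i/T$ gives
\begin{equation}
(1+\zeta)Pq_i\le Q_i/\Lambda_i .
\label{eq:act}
\end{equation}

\paragraph{Retired sources.}
If any source is retired, then $T\le m/100$ and $\zeta\le\max(\nu,\gamma)\le1$.
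Put $N=P/D^2$, and note that $\dot D/D=\sum_{\rm ret}q_i$. Eqs.~(\ref{eq:P}),
(\ref{eq:ann}) and (\ref{eq:act}) give
\begin{align}
\dot N+3HN&\le-\frac{\sigma(P^2-n_\eq^2)}{D^2}
+\frac1{D^2}\sum_{\rm act}\frac{Q_i}{\Lambda_i}+(\zeta-1)N\sum_{\rm ret}q_i\nonumber\\
&\le-\sigma(N^2-n_\eq^2)+\sum_{\rm act}\frac{Q_i}{\Lambda_i}.
\label{eq:N}
\end{align}
The second line uses $D\ge1$, which implies
$(P^2-n_\eq^2)/D^2\ge P^2/D^4-n_\eq^2$.

\paragraph{Comparison.}
Subtracting Eq.~(\ref{eq:N}) from Eq.~(\ref{eq:n}),
\begin{equation}
\frac{d}{dt}(n-N)\ge-\left[3H+\sigma(n+N)\right](n-N).
\end{equation}
The bracket is non-negative. An integrating factor therefore gives
$(n-N)(t)\ge\min\{0,(n-N)(t')\}$ for all $t>t'>t_0$. Now let $t'\to t_0$. For the
first initial condition, $n=sY_\eq\ge sY_0\ge N$ at $t_0$. For the second,
$N\le sY_0\to0$ and $n\ge0$. Thus $n\ge N$ at all times.

As $t\to\infty$ we have $Z\to1/Y_\tth$ and $C\to\max_i\Lambda_i\kappa(T_i)$.
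Eq.~(\ref{eq:kappa}) then gives Eq.~(\ref{eq:main}). \qed

\subsection{Sharpness}

With no sources and $H=H_0$, Eq.~(\ref{eq:main}) is an equality. The coefficient of
$1/Y_\tth$ therefore cannot be lowered.

For the other coefficient, start from $s=n=0$. Let one source deposit its energy
in a time short compared with the expansion and annihilation times, heating the
plasma to $T_1\le T_\star$ and saturating Eq.~(\ref{eq:n}). Immediately afterwards
$n=\rho/\Lambda_1$. Inverse annihilation is negligible at $x\ge3500$, so $s/n$ and
$1/Y_0$ subsequently increase by the same amount $\int\lambda\,d\tau$. Hence
\begin{equation}
\frac1{Y_\infty}=\frac1{Y_\tth}+(1+w)\frac{\Lambda_1}{T_1}-\frac1{Y_0(T_1)} .
\label{eq:sharp}
\end{equation}
For $w=1/3$, the ratio of the two sides of Eq.~(\ref{eq:main}) tends to one as
$\Lambda_1/T_1\to\infty$, so $4/3$ cannot be lowered either. Eq.~(\ref{eq:sharp}) is
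the familiar sudden-decay formula~\cite{ckls}. It also shows that strong dilution
is possible when $\delta\,\xi_\tth\gg1$.

\section{Dark matter scenarios for AMSB models}
\label{sec:dm}

It remains to bound $\Lambda_i$. We take all decays to be complete by
$T_i=1$~MeV, and set $D_\infty=1$. This is the usual requirement that they precede
nucleosynthesis. For orientation, a relic that dominates the universe must reheat
it to $T_D\gtrsim4$~MeV~\cite{hannestad}. With $\Gamma=3H_0(T_D)$, its surviving
fraction at 1~MeV is about $\exp[-\frac32(T_D/T_i)^2]\lesssim e^{-24}$. For slower
decays, the factor $D_\infty^{-2}$ in Eq.~(\ref{eq:xi}) should be kept.

\subsection{Wino production via moduli and saxion decay}
\label{ssec:mod}

An $R$-even scalar $\phi$ of mass $M$ need not couple directly to sparticles.
However, its Standard Model decay products do, so three-body decays set a minimum
for $b$. These rates were computed by Banik and Drees~\cite{bd}. We need only a
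lower bound in closed form, and we work to leading order in the gauge couplings.
Let $u=k^2/M^2$, where $k$ is the total momentum of the sparticle pair.

For $\phi\to VV$, one gauge boson can convert into a pair of fermions of mass
$m_f$. The branching fraction is given by the Kroll--Wada formula~\cite{kw}, which
is Eq.~(18a) of Ref.~\cite{bd} with a group factor:
\begin{equation}
\frac{d{\cal B}}{du}=\frac{2\alpha_V\,\ell}{3\pi}\,\frac{(1-u)^3}{u}\,
\frac{v(3-v^2)}{2},\qquad v^2=1-\frac{4m_f^2}{k^2}.
\label{eq:kw}
\end{equation}
Here $\ell$ is the Dynkin index, counted for Dirac fermions. It is $3/2$ for
gluinos and $1$ for winos. For higgsinos coupled to hypercharge it is $1/2$.

For $\phi\to HH^\dagger$, with $H$ the light doublet, either scalar can convert into
a wino and a higgsino. The squared gaugino Yukawa couplings sum to $3g_2^2/2$. The
width of a doublet of virtual mass $k$ is therefore
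\begin{equation}
\Gamma_H(k)=\frac{3\alpha_2k}{8}
\sqrt{\left[1-\frac{(m+|\mu|)^2}{k^2}\right]\left[1-\frac{(m-|\mu|)^2}{k^2}\right]}
\left[1-\frac{m^2+\mu^2+2\eta m|\mu|}{k^2}\right],
\end{equation}
where $|\eta|\le|\sin2\beta|$. The two legs give distinct final states, so they add
without interference:
\begin{equation}
\frac{d{\cal B}}{du}=\frac2\pi\,\frac{1-u}{u}\,\frac{\Gamma_H(k)}{k}.
\label{eq:hh}
\end{equation}

Let $\tilde m\le10m$ be the largest sparticle mass in the channels considered, and
put $u_0=4\tilde m^2/M^2$. For $u\ge u_0$, the threshold factors in
Eqs.~(\ref{eq:kw}) and (\ref{eq:hh}) are at least $(1-u_0/u)^2$. Each three-body
decay ends in two winos, so
\begin{equation}
b\ge2K\int_{u_0}^1\frac{du}{u}\,(1-u)^3\left(1-\frac{u_0}{u}\right)^2
\ge2K\left(2\ln\frac{M}{2\tilde m}-\frac{10}{3}\right).
\label{eq:b}
\end{equation}
For the last step, use $a_1a_2\ge1-(1-a_1)-(1-a_2)$ for $a_1,a_2\in[0,1]$. The two
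subtracted integrals are at most $\int_0^1[1-(1-z)^p]\,dz/z$ with $p=3$ and $p=2$,
which equal $11/6$ and $3/2$. With $\alpha_3\ge0.05$, $\alpha_2\ge0.03$ and
$\alpha_Y\ge0.01$, the coefficients $K$ are as follows.
\begin{center}
\begin{tabular}{l|cccc}
\hline
decay mode & $gg$ & $WW$ & $HH^\dagger$ & $BB$\\ \hline
$K$ & $\alpha_3/\pi$ & $2\alpha_2/3\pi$ & $3\alpha_2/4\pi$ & $\alpha_Y/3\pi$\\
$10^3K\ge$ & 15 & 6.3 & 7.1 & 1.06\\ \hline
\end{tabular}
\end{center}
If several modes are open, $K$ is their average weighted by partial widths. Direct
two-body decays to sparticles only increase $b$ at this order. If the listed modes
supply a fraction $f$ of the visible width, the bound on $b$ is multiplied by $f$.

Consider the range
\begin{equation}
20\,\tilde m\le M\le10^3\,m ,
\label{eq:range}
\end{equation}
which contains masses from about $0.7\,m_{3/2}$ to about $3\,m_{3/2}$. For $M\le200m$,
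the bracket in Eq.~(\ref{eq:b}) is at least $1.27$. For $y=M/m\in[200,1000]$, the
function $y/[2\ln(y/20)-10/3]$ first decreases and then increases. Its maximum is
at an endpoint, and is below $223$. Throughout the range (\ref{eq:range}), therefore,
\begin{equation}
\frac{\Lambda}{m}=\frac{M}{bm}\le\frac{223}{2K}\le
\begin{cases}
1.8\times10^4, & K\ge6.3\times10^{-3},\\
1.1\times10^5, & BB\text{ only}.
\end{cases}
\end{equation}
By Eq.~(\ref{eq:xi}), these correspond to $\delta\le0.011$ and $\delta\le0.065$.

For $M>10^3m$, the bracket in Eq.~(\ref{eq:b}) only grows. The same values of
$\delta$ then hold provided $\min(T_i,T_\star)\ge(M/10^3m)$~MeV. This is a mild
condition for gravitationally coupled moduli, whose decay temperature grows as
$M^{3/2}$.

\subsection{Wino production via gravitino and heavy axino decay}

Gravitinos and axinos are $R$-odd, so each decay into the MSSM produces at least
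one wino. Thus $\Lambda$ is at most the energy of the decaying particle, whatever
its couplings and however it was produced. Energies up to $10^3m$ give
$\delta\le6\times10^{-4}$. This covers thermal production, as well as production
in the decay of any scalar in the range (\ref{eq:range}). It also covers a universe
dominated by axinos, the case in which Ref.~\cite{bdrs} anticipated dilution.

\subsection{Several relics at once}

Eq.~(\ref{eq:main}) involves a maximum over sources, so the bound does not weaken
as more relics are added. Take any collection of the gravitinos and axinos above,
together with scalars in the range (\ref{eq:range}) that have
$K\ge6.3\times10^{-3}$. For arbitrary initial abundances,
\begin{equation}
\xi\ge\frac{\xi_\tth}{1+0.011\,\xi_\tth}.
\label{eq:floor}
\end{equation}
In particular, $\xi\ge0.989\,\xi_\tth$ if $\xi_\tth\le1$, and $\xi>1$ if
$\xi_\tth>1.012$. In a mixed axion/wino scenario with $\xi_\tth\le1$, axions can supply at most a
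fraction $1-0.989\,\xi_\tth$ of the CDM, for any Peccei--Quinn scale consistent with our assumptions. If a scalar
decays only to $BB$, the numbers $0.989$ and $1.012$ become $0.938$ and $1.07$.

Case 4 of Ref.~\cite{bdrs}, in which the axino is lighter than the wino, leaves no
relic winos and is outside the scope of this bound.

\section{Direct and indirect detection of wino CDM in AMSB models}
\label{sec:det}

We assume that winos trace the total CDM distribution, and we consider the
histories covered by Eq.~(\ref{eq:floor}).

\subsection{Direct detection rates}

At every point of parameter space with $\xi_\tth\le1$, the quantity measured in a
scattering experiment obeys
\begin{equation}
\xi\,\sigma^{\rm SI}\ge0.989\;\xi_\tth\,\sigma^{\rm SI},
\label{eq:dd}
\end{equation}
and likewise for spin-dependent scattering. The right side depends only on the
sparticle spectrum. A lower bound on the cross section thus becomes a lower bound
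on the event rate in cases 1--3 and in any mixture of them.

The cross section itself needs more care than was apparent in Ref.~\cite{bdrs}.
Electroweak loops give a pure wino
$\sigma^{\rm SI}\simeq2.3\times10^{-47}$~cm$^2$, with an uncertainty of about
$25\%$~\cite{hin}. With squarks and heavy Higgs bosons decoupled, light Higgs
exchange adds an amplitude proportional to $(M_2+\mu\sin2\beta)/(M_2^2-\mu^2)$. The
constant of proportionality has the same sign as the loop amplitude~\cite{enoz}.
For $\mu\sin2\beta\le-M_2$ the two contributions add, and Eq.~(\ref{eq:dd}) gives
\begin{equation}
\xi\,\sigma^{\rm SI}\gtrsim\xi_\tth\times2.3\times10^{-47}\ {\rm cm}^2,
\end{equation}
with the same uncertainty. For $\mu>0$ the two can cancel~\cite{enoz}. No uniform
floor on $\sigma^{\rm SI}$ exists there, and our result does not restore one.

\subsection{Indirect detection rates}

Wino annihilation proceeds through gauge couplings and is unaffected by this
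cancellation. Let $\Phi_\tth$ be the flux of gamma rays or antimatter from halo
annihilation, computed with the fraction $\xi_\tth\le1$. For any halo profile,
\begin{equation}
\Phi=(\xi/\xi_\tth)^2\,\Phi_\tth\ge0.978\;\Phi_\tth .
\label{eq:id}
\end{equation}
Any limit derived for the thermal fraction therefore applies to all of these
histories, up to a $2.2\%$ change in the flux. For a scalar decaying only to $BB$,
the change is at most $12\%$.

\subsection{An upper limit on the AMSB mass scale}

We use two results for a nearly pure wino in standard cosmology.
\begin{itemize}
\item The thermal fraction reaches one at $m_\tth=2.84$--$2.86$~TeV and exceeds one
at larger masses~\cite{therm,sx}.
\item Fermi-LAT data exclude a wino with fraction $\xi_\tth$ for
$1.85\ {\rm TeV}\le m\le m_\tth$. At $m_\tth$, the $95\%$ CL limit is $0.12$ times
the predicted flux, for the most conservative simulated halo used in Ref.~\cite{sx}.
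\end{itemize}
By Eq.~(\ref{eq:id}), the excluded interval carries over to the non-thermal
histories. Its lower edge moves only by the effect of a $2.2\%$ change in flux,
which is far below the halo uncertainty. Above $m_\tth$, Eq.~(\ref{eq:floor}) gives
too much dark matter once $\xi_\tth>1.012$. The remaining masses, with
$1\le\xi_\tth\le1.012$, lie within about $1\%$ of $m_\tth$. They have $\xi\ge0.989$,
so their flux is about eight times the limit. We conclude that
\begin{equation}
m\lesssim1.85\ {\rm TeV},\qquad m_{3/2}\lesssim650\ {\rm TeV}.
\label{eq:mass}
\end{equation}
The second limit uses $m_{3/2}\lesssim350\,m$. Both apply to minimal, hypercharged
and gaugino AMSB, away from the regions of large wino--higgsino mixing.

Eq.~(\ref{eq:xi}) also says what any escape by late decays requires. At $m=m_\tth$
the data demand $\xi\le\sqrt{0.12}\approx0.35$, and hence $\delta\gtrsim1.9$. Some
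source must then have $\Lambda_i\gtrsim3\times10^6\,m\,\min(T_i,T_\star)/{\rm MeV}$. For a
scalar with $M\approx m_{3/2}$ and $T_i\ge1$~MeV, this means $b\lesssim10^{-4}$. That
is more than an order of magnitude below the minimum (\ref{eq:b}) in every decay
mode considered.

\section{Discussion and conclusions}
\label{sec:concl}

Late decays in AMSB can raise the wino abundance by large factors, but their
ability to lower it is limited. The decays that dilute winos also produce them,
and re-annihilation cannot push the yield below the bound (\ref{eq:main}). The
bound depends on each source only through the energy deposited per wino and the
temperature at which it stops.

For relics with masses near $m_{3/2}$, the minimum abundance is the thermal one to
about $1\%$. This extends the lower bound on detection rates in Ref.~\cite{bdrs}
from winos that form all of the CDM to the subdominant winos that remain viable. It
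also extends the exclusion of Ref.~\cite{sx} from one thermal history to arbitrary
combinations of these relics, leading to Eq.~(\ref{eq:mass}). Stronger limits on the
thermal fraction will carry over in the same way.

The theorem is exact within Eqs.~(\ref{eq:s})--(\ref{eq:H}) and (A1)--(A3). Its
application to scalars uses leading-order branching fractions, and
Eq.~(\ref{eq:mass}) inherits the astrophysical assumptions of Ref.~\cite{sx}. The
percent-level statement does not cover the following cases:
\begin{enumerate}
\item scalars lighter than $20\tilde m$, for which sparticle production can be
suppressed or forbidden, including light saxions, the fields that drive thermal
inflation, and the light moduli expected in gaugino AMSB~\cite{bdrs};
\item relics far heavier than $m_{3/2}$ that nevertheless decay just before
nucleosynthesis;
\item enhanced late annihilation after kinetic decoupling, very close to a
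Sommerfeld resonance, which goes beyond Eq.~(\ref{eq:n});
\item unstable winos, as with an axino LSP or $R$-parity violation.
\end{enumerate}
If a nearly pure wino heavier than about 2~TeV were found at a future collider, it
would point to one of these possibilities, or to another source of entropy that
produces almost no sparticles.

\end{document}
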